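\documentclass[12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Bc}{\mathscr{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dc}{\mathscr{D}}
\newcommand{\Ic}{\mathcal{I}}
\DeclareMathOperator{\Shi}{Shi}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Accuracy along flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"ucksch and R\"ohrle proved that MAT-free arrangements are accurate: for each $d$, the $d$ smallest exponents are the exponents of a free restriction. Together with Tran they conjectured that the flats involved can be chosen to form a flag.

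We extend the theorem to the larger class of MAT2-free arrangements, with nested flats along every run of equal exponents. We then disprove the conjecture. Over the complex numbers it fails in every rank at least $5$, and this bound is sharp. It also fails for graphic arrangements.

In contrast, flags do exist in the principal cases arising from root systems. We prove the conjectures of M\"ucksch, R\"ohrle and Tran that all ideal arrangements and all extended Catalan arrangements are flag-accurate, and we obtain the same for ideal-Shi arrangements of classical type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Orlik, Solomon and Terao \cite{OST} asked whether every initial segment of the exponents of a Coxeter arrangement occurs as the sequence of exponents of a free restriction. This question led to the following notions, introduced in \cite{MR} and \cite{MRT}. We write $(e_1,\ldots,e_\ell)_\le$ for a weakly increasing sequence.

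\begin{definition}
Let $\Ac$ be free with $\exp(\Ac)=(e_1,\ldots,e_\ell)_\le$. Call a flat $X$ of dimension $d$ a \emph{witness} if $\Ac^X$ is free with exponents $(e_1,\ldots,e_d)$. Then $\Ac$ is \emph{accurate} if it has a witness $X_d$ of each dimension $d$ with $\ell-\rk(\Ac)\le d\le \ell$. It is \emph{flag-accurate} if the $X_d$ can be chosen to form a chain, and \emph{ind-flag-accurate} if the chain can be chosen with all $\Ac^{X_d}$ inductively free.
\end{definition}

The main theorem of M\"ucksch and R\"ohrle \cite[Thm.~1.2]{MR} says that MAT-free arrangements are accurate. These are the arrangements obtained from an empty one by iterating the Multiple Addition Theorem of \cite{ABCHT}. A more general addition theorem of Abe and Terao \cite{AT19} gives rise to the strictly larger class of MAT2-free arrangements \cite{CM}. Our first result weakens the hypothesis of \cite[Thm.~1.2]{MR} and sharpens its conclusion.

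\begin{theorem}\label{thm:MAT2}
MAT2-free arrangements are accurate. More precisely, if $\Ac$ is MAT2-free with exponents $(e_1,\ldots,e_\ell)_\le$ and $0<e_a=\cdots=e_b$, then $\Ac$ has a chain of witnesses $X_{a-1}\subset X_a\subset\cdots\subset X_b$.
\end{theorem}

It is natural to expect that these chains can be joined into one. Indeed, M\"ucksch, R\"ohrle and Tran conjectured that MAT-free arrangements are flag-accurate \cite[Abstract and Problem~1.12]{MRT}. This holds up to rank $4$, cf.~\cite{MRT} and Corollary~\ref{cor:rk4}. We show that it holds no further.

\begin{theorem}\label{thm:counter}
For every $\ell\ge5$ there is a complex MAT-free arrangement of rank $\ell$ which is not flag-accurate. There is also a graphic, and hence real, MAT-free arrangement which is not flag-accurate.
\end{theorem}

This also answers \cite[Problem~1.13]{MRT}, on ind-flag-accuracy, in the negative.

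\bigskip

The chief application in \cite{MR} is the accuracy of the ideal subarrangements of Weyl arrangements. Flag-accuracy was established in \cite{MRT} for Coxeter arrangements and for ideal arrangements of rank at most $8$, and Tran \cite{Tr} has recently given a uniform proof for Weyl arrangements. By Theorem~\ref{thm:counter}, MAT-freeness alone cannot settle the case of an arbitrary ideal. Nevertheless, we confirm \cite[Conj.~1.10]{MRT}.

\begin{theorem}\label{thm:ideal}
All ideal arrangements are flag-accurate. Those of classical type are ind-flag-accurate.
\end{theorem}

What is new here is the case of the classical types in arbitrary rank. For the exceptional types we rely on \cite{MRT}. The difficulty is that a restriction of an ideal arrangement need not be an ideal arrangement. We therefore pass to a larger class, in which both the exponents and the next hyperplane of a flag can be read off a lattice path.

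The second application in \cite{MR} is the accuracy of ideal-Shi and extended Catalan arrangements. Flag-accuracy is known for the extended Shi arrangements, and for the extended Catalan arrangements of types $A$, $B$ and $C$ \cite[Thm.~1.14]{MRT}. Our last theorem proves \cite[Conj.~1.15]{MRT} and solves \cite[Problem~1.16]{MRT} for the classical types.

\begin{theorem}\label{thm:cat}
Extended Catalan arrangements of all types are flag-accurate. So are the ideal-Shi arrangements of types $A$, $B$, $C$ and $D$.
\end{theorem}

The proof of the first statement is uniform: every restriction of a Weyl arrangement lifts to a free restriction of the extended Catalan arrangement with shifted exponents (Proposition~\ref{prop:cat}).

\bigskip

In Section~\ref{sec:main} we prove Theorem~\ref{thm:MAT2} and construct the complex counterexamples. Sections~\ref{sec:ideal} and~\ref{sec:shi} contain the proofs of Theorems~\ref{thm:ideal} and~\ref{thm:cat}. In Section~\ref{sec:compl} we give the graphic counterexample and list what remains open. Our general references are \cite{OT} and \cite{Bou}.

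\section{Preliminaries}

\subsection{Free arrangements}

All arrangements are central, in a vector space $V\cong\KK^\ell$ with $\KK=\RR$ or $\CC$. As in \cite{OT}, we write $\Ac_X$ and $\Ac^X$ for the localization and the restriction at a flat $X$, $D(\Ac)$ for the module of $\Ac$-derivations, and $\chi(\Ac,t)$ for the characteristic polynomial. Every $\theta\in D(\Ac)$ restricts to some $\theta^X\in D(\Ac^X)$. If $\Ac$ is free, then its exponents are the roots of $\chi(\Ac,t)$ and their sum is $|\Ac|$.

For $H\in\Ac$ and $\Ac'=\Ac\setminus\{H\}$ we have
\begin{equation}\label{eq:dr}
\chi(\Ac,t)=\chi(\Ac',t)-\chi(\Ac^H,t).
\end{equation}

\begin{theorem}[Terao, {\cite[Thms.~4.46, 4.51]{OT}}]\label{thm:AD}
Any two of the following statements imply the third:
\begin{enumerate}
\item $\Ac$ is free with exponents $(d_1,\ldots,d_{\ell-1},d_\ell)$;
\item $\Ac'$ is free with exponents $(d_1,\ldots,d_{\ell-1},d_\ell-1)$;
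\item $\Ac^H$ is free with exponents $(d_1,\ldots,d_{\ell-1})$.
\end{enumerate}
If $\Ac$ and $\Ac'$ are free, then all three hold for suitable $d_i$.
\end{theorem}

We need an iterated form. Special cases appear in \cite[\S4]{AT19} and \cite[\S2]{MR}.

\begin{lemma}\label{lem:cube}
Let $X$ be a flat of $\Ac$ such that $\Cc=\Ac_X$ consists of linearly independent hyperplanes. If $\Ac\setminus\Dc$ is free for all $\Dc\subseteq\Cc$, then $\Ac^X$ is free and
\[
\chi(\Ac^X,t)=\sum_{\Dc\subseteq\Cc}(-1)^{|\Cc\setminus\Dc|}\chi(\Ac\setminus\Dc,t).
\]
\end{lemma}

\begin{proof}
We use induction on $|\Cc|$, the case $\Cc=\varnothing$ being trivial. Fix $H\in\Cc$. For $K\in\Cc\setminus\{H\}$, no third member of $\Ac$ contains $H\cap K$. So for $\Dc\subseteq\Cc\setminus\{H\}$ we have
\[
\Ac^H\setminus\{H\cap K\mid K\in\Dc\}=(\Ac\setminus\Dc)^H,
\]
which is free by Theorem~\ref{thm:AD}. Apply the induction hypothesis to $\Ac^H$ and use \eqref{eq:dr}.
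\end{proof}

\subsection{MAT-free and MAT2-free arrangements}

Let $\Bc'$ be free with exponents $(d'_1,\ldots,d'_\ell)_\le$. Let $1\le s\le\ell$, where we require $s>1$ and $d'_{s-1}>0$ unless $\Bc'$ is empty. Let $H_j=\ker(\alpha_j)$, $s\le j\le\ell$, be hyperplanes such that
\begin{enumerate}
\item[(M1)] $\alpha_s,\ldots,\alpha_\ell$ are linearly independent;
\item[(M2)] no member of $\Bc'$ contains $H_s\cap\cdots\cap H_\ell$;
\item[(M3)] $|\Bc'|-|\{K\cap H_j\mid K\in\Bc'\}|=d'_j$ for all $j$.
\end{enumerate}
The passage from $\Bc'$ to $\Bc=\Bc'\cup\{H_s,\ldots,H_\ell\}$ is an \emph{MAT2-step}. It is an \emph{MAT-step} if moreover $d'_s=d'_\ell$.

\begin{theorem}[{\cite[Thm.~1.4, Cor.~3.2]{AT19}}, see also {\cite[\S3]{CM}}]\label{thm:AT}
For an MAT2-step, $D(\Bc')$ has a homogeneous basis $\eta_1,\ldots,\eta_\ell$ with $\deg\eta_i=d'_i$ and the following property. For every $J\subseteq\{s,\ldots,\ell\}$, replacing $\eta_j$ by $\alpha_j\eta_j$ for all $j\in J$ gives a basis of $D(\Bc'\cup\{H_j\mid j\in J\})$. In particular,
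\[
\exp(\Bc)=(d'_1,\ldots,d'_{s-1},d'_s+1,\ldots,d'_\ell+1)_\le.
\]
\end{theorem}

\begin{definition}[\cite{CM}]
An arrangement is \emph{MAT2-free} (\emph{MAT-free}) if it arises from an empty arrangement by a sequence of MAT2-steps (MAT-steps).
\end{definition}

To show that $\Ac$ is MAT-free it suffices to assign \emph{heights} $1,2,\ldots$ to its hyperplanes so that, for every $k$, the hyperplanes of height $k$ satisfy (M1)--(M3), where $\Bc'$ is the set of hyperplanes of smaller height and the right-hand side of (M3) is $k-1$. The exponents then form the partition dual to the height distribution \cite[\S3]{CM}.

\section{Proofs of Theorems \ref{thm:MAT2} and \ref{thm:counter}}\label{sec:main}

\subsection{Restrictions across an MAT2-step}

The following result generalizes the existence of witnesses in \cite[Thm.~3.11]{MR}. It makes no assumption on how $\Ac$ is obtained from $\Bc$. The use of tangent spaces in its proof goes back to \cite{ABCHT} and \cite{MR}.

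\begin{theorem}\label{thm:step}
Let $\Bc=\Bc'\cup\{H_s,\ldots,H_\ell\}$ be an MAT2-step and let $\Ac\supseteq\Bc$ be any free arrangement. Write $\exp(\Bc)=(d_1,\ldots,d_\ell)_\le$ and $\exp(\Ac)=(e_1,\ldots,e_\ell)_\le$. Suppose that $b\ge s$ and $d_i=e_i$ for all $i\le b$, and let $a$ be minimal with $e_a=e_b$. Then $\Ac$ has witnesses $X_{a-1}\subset\cdots\subset X_b$, each of which is an intersection of some of the $H_j$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:AT}, $D(\Bc)$ has a basis $\theta_1,\ldots,\theta_\ell$ with $\deg\theta_i=d_i$ and $\theta_j=\alpha_j\eta_j$ for $j\ge s$. If $s>1$ then $d_{s-1}<d_s$, so in any case $a\ge s$. Put $e=e_b$, and let $c\ge b$ be maximal with $d_c=e$.

The free modules $D(\Ac)\subseteq D(\Bc)$ have the same Hilbert function in degrees less than $e$, so they agree in those degrees. Thus $\theta_1,\ldots,\theta_{a-1}\in D(\Ac)$. Let $M$ be the degree $e$ part of the submodule they generate. The vector space $D(\Bc)_e/M$ has basis $\theta_a,\ldots,\theta_c$, and its subspace $D(\Ac)_e/M$ has dimension at least $b-a+1$. Bring $b-a+1$ independent vectors of this subspace into reduced echelon form. This gives a set $J\subseteq\{a,\ldots,c\}$ of size $b-a+1$ and scalars $c_{ij}$ with
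\begin{equation}\label{eq:echelon}
\theta_i+\sum_{j\in\{a,\ldots,c\}\setminus J}c_{ij}\theta_j\in D(\Ac)\qquad\text{for } i\in J.
\end{equation}

For $J'\subseteq J$ let $X$ be the intersection of the $H_j$ with $j\in\{a,\ldots,\ell\}\setminus J'$. Its dimension is $d=a-1+|J'|$. It suffices to show that every such $X$ is a witness.

By Theorem~\ref{thm:AT} and Lemma~\ref{lem:cube}, $\Bc^X$ is free with exponents $(e_1,\ldots,e_d)$. The $\theta_j$ with $j\ge a$ and $j\notin J'$ vanish on $X$. By \eqref{eq:echelon}, the restrictions to $X$ of the other $d$ basis elements therefore lie in $D(\Ac^X)$. At a generic point of $X$, the values of $\theta_1,\ldots,\theta_\ell$ span the tangent space of $X$ \cite[Prop.~5.17]{OT}. So these $d$ restrictions have a non-zero determinant. It has degree $e_1+\cdots+e_d=|\Bc^X|$ and is divisible by the defining polynomial of $\Ac^X$. Since $\Bc^X\subseteq\Ac^X$, we get $\Ac^X=\Bc^X$.
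\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MAT2}]
Fix a sequence of MAT2-steps producing $\Ac$. As $e_b>0$, some step has $s\le b$. Let $\Bc$ be the result of the last such step. The subsequent steps do not change the first $b$ exponents, so Theorem~\ref{thm:step} applies.
\end{proof}

\begin{corollary}\label{cor:rk4}
An essential MAT2-free arrangement with $e_3=\cdots=e_{\ell-1}$ is flag-accurate. So is every MAT2-free arrangement of rank at most $4$.
\end{corollary}

\begin{proof}
We may assume that $\Ac$ is essential and $\ell\ge3$. Theorem~\ref{thm:MAT2} gives witnesses $X_2\subset\cdots\subset X_{\ell-1}$. Complete this chain by $V$, any line in $\Ac^{X_2}$, and $\{0\}$.
\end{proof}

\subsection{A counterexample of rank five}

Let $\omega\in\CC$ be a primitive cube root of unity, and put
\[
P=\{0\}\cup\{n\omega^j\mid n=1,2,3,\ j=0,1,2\},\qquad Q=P\setminus\{1,2,3\}.
\]
Then $|P|=10$, $|Q|=7$, $\omega P=P$, and
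\begin{equation}\label{eq:cover}
\{p,\varepsilon p\}\cap Q\ne\varnothing\qquad\text{for all }p\in P\text{ and }\varepsilon\in\{\omega,\omega^2\}.
\end{equation}
Write $P=\{p_1,\ldots,p_{10}\}$ with $Q=\{p_1,\ldots,p_7\}$. In $\CC^5$, with coordinates $z,x_1,x_2,y_1,y_2$, let $\Ac$ consist of the following $45$ hyperplanes.
\[
\begin{array}{l|l|l}
\text{hyperplane}&\text{range}&\text{height}\\\hline
z=0,\quad x_2=x_1&&1\\
y_i=x_1&i=1,2&1\\
y_i=x_2&i=1,2&2\\
x_1=p_jz&1\le j\le10&j\\
x_2=p_jz&1\le j\le10&j+1\\
y_1=p_jz&1\le j\le7&j+2\\
y_2=p_jz&1\le j\le10&j+2\\
x_2=\omega^jx_1&j=1,2&j+11
\end{array}
\]

\begin{proposition}\label{prop:rank5}
The arrangement $\Ac$ is MAT-free with exponents $(1,9,10,12,13)$, and it is not flag-accurate.
\end{proposition}

\begin{proof}
Condition (M1) is clear from the table. The hyperplanes of height $2$ meet in the flat $x_1=p_2z$, $x_2=y_1=y_2=p_1z$. For $3\le k\le11$, those of height $k$ impose some of the equations $x_1=p_kz$, $x_2=p_{k-1}z$, $y_i=p_{k-2}z$. Those of height $12$ are $y_2=p_{10}z$ and $x_2=\omega x_1$, and there is only one of height $13$. As the $p_j$ are distinct, (M2) holds in each case.

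For (M3) we count the coincidences on a hyperplane $H$ among the hyperplanes of smaller height.
\begin{itemize}
\item On $y_i=x_2$ there is one, between $y_i=x_1$ and $x_2=x_1$.
\item Let $H$ be $u=p_jz$, where $u\in\{x_1,x_2,y_1,y_2\}$. The hyperplanes $z=0$ and $u=p_nz$, $n<j$, have the same trace on $H$, which contributes $j-1$. For $u=x_2$ there is one further coincidence, between $x_2=x_1$ and $x_1=p_jz$. For $u=y_i$ there are two, between $y_i=x_r$ and $x_r=p_jz$ for $r=1,2$.
\item On $x_2=\omega^jx_1$, $j=1,2$, the hyperplanes $x_1=pz$ and $x_2=\omega^jpz$ have the same trace for each $p\in P$. In addition, the $j$ hyperplanes $x_2=\omega^nx_1$, $0\le n<j$, have the same trace as $x_1=0$. The total is $10+j$.
\end{itemize}
In each case the count is the height of $H$ minus one, so $\Ac$ is MAT-free. There are five hyperplanes of height $1$, four of each height $2,\ldots,9$, and $3,2,2,1$ of heights $10,\ldots,13$. This gives the exponents.

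Along a flag of witnesses, the first three restrictions would have $32$, $20$ and $10$ hyperplanes. We show that the first two restrictions are forced and the third is impossible.

\emph{First restriction.} If the equation of $H$ involves $y_1$ or $y_2$, then $|\Ac^H|=36$ or $33$, respectively. For $z=0$ we get $11$, and for $x_2=x_1$ we get $30$. For $x_r=pz$ we get $11$ hyperplanes involving neither $y_1$ nor $y_2$, at most $9$ involving $y_1$, and $11$ involving $y_2$, so at most $31$ in all. Hence $H$ must be $x_2=\varepsilon x_1$ with $\varepsilon\in\{\omega,\omega^2\}$. With $x=x_1$, the restriction consists of
\begin{equation}\label{eq:first}
z=0,\qquad x\in Pz,\qquad y_1\in Qz\cup\{x,\varepsilon x\},\qquad y_2\in Pz\cup\{x,\varepsilon x\}.
\end{equation}

\emph{Second restriction.} A hyperplane of \eqref{eq:first} involving $y_1$ leaves $23$ hyperplanes, and $z=0$ leaves $7$. By \eqref{eq:cover}, $x=pz$ leaves at most $1+8+10=19$. So we must use a hyperplane involving $y_2$. The restriction then consists of the $20$ hyperplanes of \eqref{eq:first} which do not involve $y_2$.

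\emph{Third restriction.} Now a hyperplane involving $y_1$ leaves $11$ hyperplanes, and $z=0$ leaves $4$. By \eqref{eq:cover} again, $x=pz$ leaves at most $9$. None leaves $10$.
\end{proof}

For $\ell>5$, adjoin $\ell-5$ new coordinates and give their coordinate hyperplanes height $1$. The result is MAT-free. Restricting to a new hyperplane lowers the cardinality by only one, so these hyperplanes are of no use in the first three restrictions, and the argument above still applies. This proves the first statement of Theorem~\ref{thm:counter}. The second is Proposition~\ref{prop:graph}.

\section{Ideal arrangements}\label{sec:ideal}

Let $\Phi\subseteq V^*$ be a reduced crystallographic root system with positive system $\Phi^+$ and base $\Delta$. An \emph{ideal} $\Ic$ is a lower set in the root poset $\Phi^+$. The \emph{ideal arrangement} $\Ac_\Ic=\{\ker\gamma\mid\gamma\in\Ic\}$ is free \cite{ABCHT}. By Shi's description of the dominant sign types \cite{Shi}, for each ideal there is a non-empty open set of points $v$ in the dominant chamber with
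\begin{equation}\label{eq:shi}
\Phi^+\setminus\Ic=\{\gamma\in\Phi\mid\gamma(v)>1\}.
\end{equation}

\subsection{Weights and paths}

The following construction combines interval graphs with the threshold graphs used by Edelman and Reiner \cite{ER}. Let $x_1,\ldots,x_m$ be coordinates on a real vector space. Put $N=\{0,\pm1,\ldots,\pm m\}$, $x_0=0$ and $x_{-a}=-x_a$. By a \emph{form} we mean $x_a+x_b$ with $a,b\in N$ and $a\ne\pm b$. This includes $x_a=x_a+x_0$.

\begin{definition}
A \emph{weight} is a map $\lambda\colon N\to\RR$ such that the $|\lambda_a|$ are non-zero and distinct, and such that for all $a\ne0$,
\[
\text{(W1)}\quad\lambda_a+\lambda_{-a}<0,\qquad\qquad
\text{(W2)}\quad\min\{\lambda_a,\lambda_{-a}\}+\lambda_0<0.
\]
The form $x_a+x_b$ is \emph{forbidden} if $\lambda_a+\lambda_b>0$. The arrangement $\Bc(\lambda)$ consists of the kernels of those forms $\varphi$ for which neither $\varphi$ nor $-\varphi$ is forbidden.
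\end{definition}

By (W1) and (W2), $\varphi$ and $-\varphi$ are never both forbidden.

\begin{lemma}\label{lem:model}
For each ideal $\Ic$ of type $A_{m-1}$, $B_m$, $C_m$ or $D_m$, in the standard realization in $\RR^m$, there is a weight $\lambda$ with $\Ac_\Ic=\Bc(\lambda)$. Moreover, $\Phi^+\setminus\Ic$ is the set of roots which are positive multiples of forbidden forms.
\end{lemma}

\begin{proof}
Take a generic $v$ as in \eqref{eq:shi} and put $\lambda_a=x_a(v)-\frac12$ for $a\ne0$. For $a,b\ne0$, the form $x_a+x_b$ is then forbidden exactly when its value at $v$ exceeds $1$. In type $B$ put $\lambda_0=-\frac12$. In type $C$ take $\lambda_0$ negative and close to $0$. In type $D$ put $\lambda_0=\frac12$, so that exactly one of $\pm x_a$ is forbidden for each $a\ne 0$. In type $A$, first translate $v$ along $(1,\ldots,1)$ until all its coordinates exceed $1$, and put $\lambda_0=-\frac12$. Then all $x_i$ and $x_i+x_j$ with $i,j>0$ are forbidden.
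\end{proof}

List the elements of $N$ by increasing $|\lambda_a|$. Read $a$ as an \emph{up-step} if $\lambda_a>0$ and as a \emph{down-step} otherwise. This gives a path with steps $\pm1$, which we place so that it ends at level $0$. Then $x_a+x_b$ is forbidden if and only if the later of $a,b$ is an up-step. Condition (W1) says that the later of $a,-a$ is a down-step. Condition (W2) says that it comes after $0$ whenever $0$ is an up-step.

If there are $m-\mu$ up-steps, then $\mu\ge-1$ and the path starts at level $2\mu+1$. Let $e(a)$ be the level at which the step $a$ starts, and define
\[
f(\lambda,t)=g_\mu(t)\prod_{a\text{ an up-step}}(t-e(a)),
\]
where $g_\mu(t)=(t-1)(t-3)\cdots(t-2\mu+1)$, with $g_0=1$ and $g_{-1}=(t+1)^{-1}$.

\subsection{Deletion and restriction at a peak}

\begin{definition}
A \emph{peak} $(p,q)$ is an up-step $p$ immediately followed by a down-step $q\ne-p$. If $p=0$, we also require that $-q$ comes after $0$.
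\end{definition}

Fix a peak and put $H=\ker(x_p+x_q)$. If $p\ne0$, then $-p$ is a down-step after $q$, and $-q$ is a down-step whenever it comes after $q$. If $p=0$, then $-q$ is a down-step after $0$. So neither $x_p+x_q$ nor its negative is forbidden, and $H\in\Bc(\lambda)$.

Let $\lambda'$ arise from $\lambda$ by exchanging the absolute values of $\lambda_p$ and $\lambda_q$. Let $\lambda''$ be the restriction of $\lambda$ to $N\setminus\{p,q\}$. On $H$, the functions $x_a$ with $a\ne p,q$ are $0,\pm y_1,\ldots,\pm y_{m-1}$ for suitable coordinates $y_i$, and we relabel the domain of $\lambda''$ accordingly. Thus $-p$ and $-q$ become opposite indices if $p,q\ne0$. If one of $p,q$ is $0$, the negative of the other becomes the new index $0$.

\begin{lemma}\label{lem:peak}
The maps $\lambda'$ and $\lambda''$ are weights, $\Bc(\lambda')=\Bc(\lambda)\setminus\{H\}$ and $\Bc(\lambda'')=\Bc(\lambda)^H$. Moreover,
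\[
f(\lambda,t)=(t-e(p))f(\lambda'',t),\qquad f(\lambda',t)=(t-e(p)+1)f(\lambda'',t).
\]
\end{lemma}

\begin{proof}
The path of $\lambda'$ arises by interchanging the steps $p$ and $q$, and that of $\lambda''$ by removing them. Neither operation changes $\mu$, which gives the formulas. In passing to $\lambda'$, the only sum of weights of two distinct indices that changes sign is $\lambda_p+\lambda_q$. Since $q\ne-p$ and $\lambda_{-p}+\lambda_{-q}<0$, the claims on $\lambda'$ follow. Next, $\lambda''$ satisfies (W1), again because $\lambda_{-p}+\lambda_{-q}<0$. If $p,q\ne0$, it satisfies (W2) because $\lambda_{-p}+\lambda_0<0$. Otherwise its new index $0$ is a down-step, and (W2) is automatic.

It remains to compute the restriction. Put $\tau=\lambda_p>0$ and replace $\lambda_q$ by $-\tau$. This does not change the set of forbidden forms. Let $J_a=[\lambda_a,-\lambda_{-a}]$ for $a\ne0$, and let $J_0=[-|\lambda_0|,|\lambda_0|]$. For non-zero $a\ne\pm b$, we have $\ker(x_a-x_b)\in\Bc(\lambda)$ if and only if $J_a$ meets $J_b$. Further, $\ker x_a\in\Bc(\lambda)$ if and only if $J_a$ meets $J_0$ in case $\lambda_0<0$, or contains $J_0$ in case $\lambda_0>0$.

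Suppose that $p,q\ne0$. On $H$ the coordinates $x_p$ and $x_{-q}$ merge into one coordinate $y$. Its interval for $\lambda''$ is
\[
J=[\lambda_{-q},-\lambda_{-p}]=J_{-q}\cup J_p,
\]
where the two parts meet in $\tau$. Hence $\Bc(\lambda'')$ and $\Bc(\lambda)^H$ agree, except possibly for $\ker y$. This hyperplane lies in $\Bc(\lambda)^H$ if and only if $\Bc(\lambda)$ contains $\ker x_p$, $\ker x_q$ or $\ker(x_p-x_q)$. The last of these is present exactly when $\lambda_{-q}<-\tau$.

If $\lambda_0<0$, that inequality implies $0\in J$. So $\ker y\in\Bc(\lambda)^H$ if and only if $J$ meets $J_0$, as required.

Now let $\lambda_0>0$. Then $\ker x_p\notin\Bc(\lambda)$, and by (W2) we have $J\supseteq J_0$ if and only if $\lambda_{-q}<-\lambda_0$. If $\tau>\lambda_0$, this is equivalent to $\ker x_q\in\Bc(\lambda)$, and it is implied by $\lambda_{-q}<-\tau$. If $\tau<\lambda_0$, then (W2) gives $\lambda_{-q}<-\lambda_0<-\tau$, so $\ker y$ lies in both arrangements.

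Finally, suppose that $\{p,q\}=\{0,c\}$, so that $H=\ker x_c$. Put $r=-\lambda_{-c}>\tau$. For $a\ne0,\pm c$, we have $\ker x_a\in\Bc(\lambda)^H$ if and only if $\ker x_a\in\Bc(\lambda)$ or $J_a$ meets $J_c\cup J_{-c}$. If $q=0$, then $J_c\cup J_0\cup J_{-c}=[-r,r]$. If $p=0$, then $J_c\cup J_{-c}=[-r,r]\supseteq J_0$. In both cases the condition says that $J_a$ meets $[-r,r]$, which is the condition for $\lambda''$. The other hyperplanes are unaffected.
\end{proof}

\subsection{Removing the largest exponent}

By a \emph{move} we mean changing the sign of the weight of the first step, or exchanging the weights of two consecutive steps in the same direction. Moves preserve the sign of every $\lambda_a+\lambda_b$ with $a\ne b$. So they preserve (W1), (W2) and the forbidden forms. They also preserve $f$, since $g_\mu=(t-2\mu+1)g_{\mu-1}$.

\begin{lemma}\label{lem:top}
Either $\Bc(\lambda)$ is empty and $f(\lambda,t)=t^m$, or, after suitable moves, there is a peak $(p,q)$ such that $e(p)$ is positive and is the largest root of $f(\lambda,t)$.
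\end{lemma}

\begin{proof}
By moves we arrange that the first step is an up-step and that $0$, if it is an up-step, is not immediately preceded by an up-step. Let $e$ be the highest level at which an up-step starts. Since $e\ge2\mu+1$, no root of $f$ exceeds $e$.

Suppose that $e\le0$. Then $\mu=-1$, so $0$ is an up-step, and so is the earlier of $a,-a$ for each $a\ne0$. By (W2) all down-steps come after $0$, so $0$ is the first step. After it the path stays at level at least $0$, because every down-step is preceded by its negative. It stays at level at most $1$, because $e\le0$. The list is therefore $0,a_1,-a_1,\ldots,a_m,-a_m$, with up-steps $a_i$. Hence $f=t^m$, and one of $\pm\varphi$ is forbidden for every form $\varphi$.

Suppose that $e\ge1$. Every up-step from level $e$ is immediately followed by a down-step. Assume first that $0$ is an up-step and that some up-step $p$ from level $e$ comes before it. Then the next step $q$ also comes before $0$, while $-p$ comes after $0$ by (W2). So $(p,q)$ is a peak.

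Otherwise let $p$ be the last up-step from level $e$. As $e\ge1$, it is followed by two down-steps. After exchanging these if necessary, the step $q$ following $p$ differs from $-p$. If $p\ne0$, then $(p,q)$ is a peak. If $p=0$, then $p$ is the first step. For otherwise it would be preceded by a down-step from level $e+1$, and hence by an earlier up-step from level $e$, which is the previous case. So $-q$ comes after $0$, and again $(p,q)$ is a peak.
\end{proof}

\begin{theorem}\label{thm:weights}
For every weight $\lambda$, the arrangement $\Bc(\lambda)$ is ind-flag-accurate, and $\chi(\Bc(\lambda),t)=f(\lambda,t)$.
\end{theorem}

\begin{proof}
We use induction on $|\Bc(\lambda)|$. By Lemma~\ref{lem:top} we may assume that there is a peak $(p,q)$ such that $e(p)$ is the largest root of $f(\lambda,t)$. By Lemma~\ref{lem:peak}, the induction hypothesis applies to the deletion and to the restriction at this peak. Now \eqref{eq:dr} gives $\chi(\Bc(\lambda),t)=f(\lambda,t)$. The formulas of Lemma~\ref{lem:peak} show that $\exp(\Bc(\lambda''))\subseteq\exp(\Bc(\lambda'))$, so $\Bc(\lambda)$ is inductively free. They also show that the restriction omits the largest exponent. A flag for $\Bc(\lambda'')$ together with the ambient space is therefore a flag for $\Bc(\lambda)$.
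\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
Flags for the factors of a product can be interleaved according to the size of the exponents, so we may assume that $\Phi$ is irreducible. The classical types follow from Lemma~\ref{lem:model} and Theorem~\ref{thm:weights}. The exceptional types are covered by the theorem of \cite{MRT} that all ideal arrangements of rank at most $8$ are flag-accurate.
\end{proof}

\section{Extended Catalan and ideal-Shi arrangements}\label{sec:shi}

Let $\Phi$ be irreducible of rank $\ell=\dim V$, with Coxeter number $h$, Weyl group $W$ and Weyl arrangement $\Ac$. Fix an integer $k\ge1$. In $V\oplus\RR$, with last coordinate $z$, put $K_\gamma=\ker(\gamma+kz)$ for $\gamma\in\Phi$. The \emph{extended Catalan} and \emph{ideal-Shi} arrangements are
\begin{align*}
\Cat&=\{\ker z\}\cup\{\ker(\gamma-jz)\mid\gamma\in\Phi,\ j\in\mathbb Z,\ |j|\le k\},\\
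\Shi_\Ic&=\Cat\setminus\{K_\gamma\mid\gamma\in\Phi^+\setminus\Ic\},
\end{align*}
and $\Shi=\Shi_\varnothing$. Note that $\Cat$ is $W$-invariant and does not depend on $\Phi^+$.

\begin{theorem}[Abe and Terao \cite{AT16}]\label{thm:idealShi}
For every ideal $\Ic$, the arrangement $\Shi_\Ic$ is free with characteristic polynomial $(t-1)\chi(\Ac_\Ic,t-kh)$. For $\Sigma\subseteq\Delta$, the arrangement $\Shi\setminus\{K_{-\alpha}\mid\alpha\in\Sigma\}$ is free with characteristic polynomial $(t-1)(t-kh+1)^{|\Sigma|}(t-kh)^{\ell-|\Sigma|}$.
\end{theorem}

Call $T\subseteq\Phi$ a \emph{partial base} if it is contained in some base of $\Phi$. For such $T$ put
\[
X_T=\bigcap_{\beta\in T}\ker\beta\subseteq V,\qquad Y_T=\bigcap_{\beta\in T}K_\beta\subseteq V\oplus\RR.
\]
If $\gamma-jz$ vanishes on $Y_T$ for a root $\gamma$, then $\gamma=\sum_{\beta\in T}c_\beta\beta$ with integers $c_\beta$ of the same sign, and $j=-k\sum c_\beta$. Hence
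\begin{equation}\label{eq:loc}
\Cat_{Y_T}=\{K_\beta\mid\beta\in T\}.
\end{equation}
Let $\rho_T\in V$ be half the sum of the positive coroots of the subsystem with base $T$, so that $\beta(\rho_T)=1$ for $\beta\in T$.

\subsection{Extended Catalan arrangements}

\begin{proposition}\label{prop:cat}
For every partial base $T$, the restriction $\Cat^{Y_T}$ is free, and
\[
\chi(\Cat^{Y_T},t)=(t-1)\,\chi(\Ac^{X_T},t-kh).
\]
\end{proposition}

\begin{proof}
Let $v=\rho_T+u$, where $u\in X_T$ is small and generic. No root vanishes at $v$, and we use the positive system defined by $v$. The set $\Ic=\{\gamma\in\Phi\mid0<\gamma(v)\le1\}$ is an ideal. The elements of $T$ are maximal in $\Ic$, and they are its only elements in the span of $T$. So $\Ic\setminus T'$ is an ideal for every $T'\subseteq T$, and Lemma~\ref{lem:cube} applies to $\Ac_\Ic$ at $X_T$. By \eqref{eq:loc} and Theorem~\ref{thm:idealShi}, it also applies to $\Shi_\Ic$ at $Y_T$. Comparing the two sums term by term, we see that $(\Shi_\Ic)^{Y_T}$ is free with characteristic polynomial $(t-1)\chi((\Ac_\Ic)^{X_T},t-kh)$.

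It remains to identify these restrictions. The point $\rho_T$ is a non-negative combination of the coroots of $T$. So if $\gamma\in\Phi\setminus T$ and $\gamma(\rho_T)>0$, then $\gamma(\beta^\vee)>0$ for some $\beta\in T$, and $\gamma-\beta$ is a root.

Among the roots defining a given hyperplane of $\Ac^{X_T}$, choose $\gamma$ with $|\gamma(\rho_T)|$ minimal. The observation just made gives $|\gamma(\rho_T)|\le\frac12$, so one of $\pm\gamma$ lies in $\Ic$. Thus $(\Ac_\Ic)^{X_T}=\Ac^{X_T}$.

If $K_\gamma\notin\Shi_\Ic$, then $\gamma(v)>1$, so $\gamma-\beta$ is a root for some $\beta\in T$. On $Y_T$ we have $\gamma+kz=\gamma-\beta$, and $\ker(\gamma-\beta)\in\Shi_\Ic$. Thus $(\Shi_\Ic)^{Y_T}=\Cat^{Y_T}$.
\end{proof}

\begin{corollary}[Theorem \ref{thm:cat}, first part]
The arrangement $\Cat$ is flag-accurate.
\end{corollary}

\begin{proof}
By \cite[Thm.~1.1]{Tr}, there is a chain $\varnothing=T_0\subset T_1\subset\cdots\subset T_\ell=\Delta$ such that all $X_{T_i}$ are witnesses for $\Ac$. (This also follows from \cite[Cor.~1.7]{MRT}, since every flag is $W$-conjugate to one of this form.) Let $\exp(\Ac)=(e_1,\ldots,e_\ell)_\le$. By Proposition~\ref{prop:cat}, $\Cat^{Y_{T_i}}$ is free with exponents $(1,kh+e_1,\ldots,kh+e_{\ell-i})$. So the $Y_{T_i}$ and $\{0\}$ form a flag of witnesses.
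\end{proof}

\subsection{Ideal-Shi arrangements}

For a partial base $T$, let $\lk(T)$ be the set of roots $\gamma\notin T$ such that $T\cup\gamma$ is a partial base. Let $Z\in\Ac^{X_T}$. The system of roots vanishing on $Z$ has exactly two bases containing $T$, one for each side of $Z$ in $X_T$. Consequently, restriction to $X_T$ is a bijection from $\lk(T)$ to the set of linear forms defining hyperplanes of $\Ac^{X_T}$, taken up to positive scalars. For $F\subseteq\Phi$ put
\[
\Cc(T,F)=\Cat^{Y_T}\setminus\{Y_{T\cup\gamma}\mid\gamma\in F\cap\lk(T)\}.
\]
By \eqref{eq:loc}, distinct $\gamma\in\lk(T)$ give distinct hyperplanes $Y_{T\cup\gamma}$. We have $\Shi_\Ic=\Cc(\varnothing,\Phi^+\setminus\Ic)$.

\begin{lemma}\label{lem:link}
For $\gamma\in\lk(T)\setminus F$ we have $\Cc(T,F)^{Y_{T\cup\gamma}}=\Cc(T\cup\gamma,F)$.
\end{lemma}

\begin{proof}
Let $Z\in\Cat^{Y_{T\cup\gamma}}$. Suppose that $Z=Y_{T\cup\gamma\cup\delta}$ with $\delta\in\lk(T\cup\gamma)$. By \eqref{eq:loc}, the only members of $\Cat^{Y_T}$ containing $Z$ are $Y_{T\cup\gamma}$ and $Y_{T\cup\delta}$. So $Z$ is absent from either side exactly when $\delta\in F$.

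It remains to show that every $Z$ absent from the left-hand side has this form. Each member of $\Cat$ containing such a $Z$ contains $Y_{T\cup\delta}$ for some $\delta\in\lk(T)$. By \eqref{eq:loc} it is therefore one of the $K_\beta$. In particular, neither $z$ nor any root vanishes on $Z$. Let $(-kv,1)$ be a generic point of $Z$ with $z=1$. Then no root vanishes at $v$, and $Z$ is the intersection of the $K_\beta$ with $\beta\in U=\{\beta\in\Phi\mid\beta(v)=1\}$. The set $U$ is an antichain in the positive system defined by $v$. By a theorem of Sommers \cite{Som}, every antichain of positive roots is $W$-conjugate to a set of simple roots. So $U$ is a partial base. It contains $T\cup\gamma$ and, by dimension, exactly one more root.
\end{proof}

From now on $\Phi$ is classical. In types $B$, $C$ and $D$, the standard coordinates restrict on $X_T$ to $0$ or to $\pm x_1,\ldots,\pm x_m$, for coordinates $x_i$ of $X_T$. Then $\Ac^{X_T}$ consists of all $\ker(x_i\pm x_j)$ and some of the $\ker x_i$. In type $A$ the standard coordinates restrict to $x_1,\ldots,x_m$, and $\Ac^{X_T}$ consists of all $\ker(x_i-x_j)$. In this type we factor out the line $x_1=\cdots=x_m$ throughout, which removes one zero exponent.

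A \emph{weight on $T$} is a weight $\lambda$ in these coordinates with $\Bc(\lambda)\subseteq\Ac^{X_T}$. Let $F(\lambda)$ be the set of $\gamma\in\lk(T)$ which restrict to positive multiples of forbidden forms, and put $\Cc(T,\lambda)=\Cc(T,F(\lambda))$. Moves do not change this arrangement.

\begin{lemma}\label{lem:lift}
Let $\lambda$ be a weight on $T$ with a peak $(p,q)$, and let $\gamma\in\lk(T)$ restrict to a positive multiple of $x_p+x_q$. Then
\[
\Cc(T,\lambda)\setminus\{Y_{T\cup\gamma}\}=\Cc(T,\lambda'),\qquad
\Cc(T,\lambda)^{Y_{T\cup\gamma}}=\Cc(T\cup\gamma,\lambda'').
\]
\end{lemma}

\begin{proof}
The first equality is clear. By Lemma~\ref{lem:peak}, $\lambda''$ is a weight on $T\cup\gamma$. In view of Lemma~\ref{lem:link}, we must show that $\delta\in\lk(T\cup\gamma)$ lies in $F(\lambda)$ if and only if it lies in $F(\lambda'')$.

Let $\delta$ restrict on $X_T$ to a positive multiple of $x_a+x_b$. If $\{a,b\}\cap\{p,q\}=\varnothing$, then both conditions read $\lambda_a+\lambda_b>0$. Otherwise we may assume that $a=p$, as the rest of the argument is symmetric in $p$ and $q$. Then $b\ne q$. Since $T\cup\gamma\cup\delta$ is a partial base, no hyperplane of $\Ac^{X_T}$ is defined by
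\[
c\,(x_p+x_q)-c'(x_p+x_b)\qquad\text{with }c,c'>0.
\]
This excludes $b=0$ (consider $x_q-x_p$) and $q=0$ (consider $x_p-x_b$). It also excludes the case where $b,q\ne0$ and $b\ne-q$ (consider $x_q-x_b$), which is the only case arising in type $A$. Hence $b=-q\ne0$, and then $\ker x_q\notin\Ac^{X_T}$ for the same reason. Also $p\ne0$, as $\gamma$ and $\delta$ are independent on $X_T$.

On $X_{T\cup\gamma}$ we have $x_p+x_{-q}=2x_{-q}$. So $\delta\in F(\lambda'')$ if and only if $x_{-q}$ is forbidden for $\lambda$. Since $\ker x_q\notin\Bc(\lambda)$, exactly one of $x_q$ and $x_{-q}$ is forbidden, so this happens if and only if $\lambda_{-q}>\lambda_q$. As $p$ and $q$ are consecutive steps in opposite directions, the latter is equivalent to $\lambda_{-q}>-\lambda_p$, that is, to $\delta\in F(\lambda)$.
\end{proof}

\begin{theorem}\label{thm:lift}
For every weight $\lambda$ on a partial base $T$, the arrangement $\Cc(T,\lambda)$ is flag-accurate, with characteristic polynomial $(t-1)\chi(\Bc(\lambda),t-kh)$.
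\end{theorem}

\begin{proof}
We use induction on $|\Bc(\lambda)|$. Suppose that $\Bc(\lambda)$ is empty, so that every hyperplane of $\Ac^{X_T}$ is defined by a forbidden form. Define $u\in X_T$ by $x_a(u)=\lambda_a-\lambda_{-a}$. Every forbidden form is positive at $u$, because its negative is not forbidden. So $u$ lies on no hyperplane of $\Ac^{X_T}$, and $F(\lambda)=\{\gamma\in\lk(T)\mid\gamma(u)>0\}$.

Take for $\Phi^+$ the positive system defined by $u+\epsilon\rho_T$, with $\epsilon>0$ small. Its base $\Delta$ contains $T$. The longest element of the group generated by the reflections in $T$ fixes $X_T$ pointwise and sends $T$ to $-T$. It therefore maps $\Cc(T,\lambda)$ onto $\Cc(-T,\Phi^+)$, which equals $\Shi^{Y_{-T}}$ by repeated use of Lemma~\ref{lem:link}. For $T\subseteq U\subseteq\Delta$, the restriction $\Shi^{Y_{-U}}$ is free with exponents $(1,kh,\ldots,kh)$, by \eqref{eq:loc}, Theorem~\ref{thm:idealShi} and Lemma~\ref{lem:cube}. This proves both claims in this case.

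If $\Bc(\lambda)$ is not empty, choose a peak as in Lemma~\ref{lem:top}. By Lemma~\ref{lem:lift}, the induction hypothesis applies to the deletion and the restriction of $\Cc(T,\lambda)$ at $Y_{T\cup\gamma}$. The formula for the characteristic polynomial follows from \eqref{eq:dr}. By Lemma~\ref{lem:peak} and Theorems~\ref{thm:weights} and~\ref{thm:AD}, $\Cc(T,\lambda)$ is free, and the restriction omits its largest exponent $kh+e(p)$. As the restriction is flag-accurate, so is $\Cc(T,\lambda)$.
\end{proof}

\begin{corollary}[Theorem \ref{thm:cat}, second part]
Ideal-Shi arrangements of classical type are flag-accurate.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lift} with $T=\varnothing$ and the weight from Lemma~\ref{lem:model}.
\end{proof}

\section{Complements and Examples}\label{sec:compl}

\subsection{Graphic arrangements}

Tran and Tsujie \cite{TT} translated MAT-freeness of graphic arrangements into a condition on edge labels, and showed that it characterizes the strongly chordal graphs. We verify their condition directly for the following graph $G$. Start with the complete graph on $\{1,\ldots,35\}$. For each set $I$ of $5$ or $7$ consecutive vertices, add a vertex $y_I$ adjacent precisely to the members of $I$.

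\begin{proposition}\label{prop:graph}
The graphic arrangement of $G$ is MAT-free but not flag-accurate.
\end{proposition}

\begin{proof}
Give the edge $\{i,j\}$ height $|i-j|$. For $I=\{a+1,\ldots,a+s\}$, give the edge $\{y_I,a+j\}$ height $j$. The edges of height $k$ form a forest, consisting of paths through the residue classes modulo $k$ with some of the $y_I$ attached as leaves. No edge of smaller height joins two vertices of the same component. This gives (M1) and (M2).

Condition (M3) asks that an edge of height $k$ lie in exactly $k-1$ triangles whose other two edges have smaller height. For $\{i,j\}$, the third vertices of these triangles are the integers strictly between $i$ and $j$. For $\{y_I,a+j\}$ they are $a+1,\ldots,a+j-1$. So the arrangement is MAT-free.

Recall that a graphic arrangement is free if and only if the graph is chordal, and that its largest exponent is then the clique number minus one, cf.~\cite[\S3]{ER}. Suppose that there is a flag of witnesses. It corresponds to a sequence of edge contractions, each of which removes the current largest exponent $e$. The ends of the contracted edge then have $e-1$ common neighbors. By Theorem~\ref{thm:AD}, deleting this edge leaves a chordal graph, so these neighbors are pairwise adjacent. Thus the edge lies in a unique maximal clique, and that clique has size $e+1$.

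Fix $s\in\{5,7\}$. For $|I|=s$, the set $I\cup\{y_I\}$ is a maximal clique of size $s+1$ containing all neighbors of $y_I$. As long as $e>s$, none of its edges is contracted, and it keeps these properties. Consider the first stage at which $e\le s$. At this stage the contractions have divided $\{1,\ldots,35\}$ into at most $s+1$ classes, and distinct elements of a class differ by at least $s$.

For $s=7$ we obtain a partition into at most $8$ classes, each of size at most $5$. For $s=5$ we obtain a coarsening of it into $b\le6$ classes, each of size at most $7$. Suppose that $c$ of the coarse classes contain more than one of the fine classes. Then $b+c\le8$, and so
\[
35\le5(b-c)+7c=3b+2(b+c)\le18+16=34,
\]
a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:counter}.

\subsection{Remaining questions}

We do not know the least rank of a real counterexample. Our counterexamples are supersolvable, so they leave open the questions of \cite{CM} whether MAT-free arrangements are inductively free or divisionally free.

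Ind-flag-accuracy of ideal arrangements was checked up to rank $6$ in \cite{MRT}. Theorem~\ref{thm:ideal} therefore reduces \cite[Conj.~1.11]{MRT}, which asserts it for all ideals, to the types $E_7$ and $E_8$.

Finally, ideal-Shi arrangements of type $G_2$ are accurate \cite{MR} and of rank $3$, hence flag-accurate. We have not settled the flag-accuracy of all ideal-Shi arrangements of types $F_4$, $E_6$, $E_7$ and $E_8$.

\end{document}
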